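# On the transducts of Sturmian words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a finite-state transducer can transform a given Sturmian word into another one. We deduce that no Sturmian word, and in particular not the Fibonacci word, is an atom of the transducer degrees. We also construct a dense chain of degrees below every Sturmian word and, when the slope has bounded partial quotients, an atom.

**Keywords:** Combinatorics on words, Sturmian word, transducer degree, square-tiled surface

## 1. Introduction

In 2011, Endrullis, Hendriks and Klop [EHK] began a systematic comparison of infinite words by means of finite-state transducers: $x$ lies above $y$ if some transducer reads $x$ and writes $y$. Words lying above each other form a *degree*. The ultimately periodic words form the least degree, and a minimal degree among the others is an *atom*. The following facts are known.

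1. The word $1\,10\,10^2\,10^3\cdots$ is an atom [EHK], and so is the word $\prod_n 10^{n^2}$ [EGHZ].
2. There are infinitely many atoms of the form $\prod_n10^{f(n)}$, with $f$ a polynomial [EKKS].
3. Some degree other than the least one has no atom below it [EGHZ], and some pairs of degrees have no infimum or no supremum [EKB].

These atoms contain longer and longer powers of one letter, to which pumping arguments apply. Much less is known about uniformly recurrent words. Shallit asked in 2014 whether the Thue–Morse word is an atom (see [EGHZ]), and further problems on the hierarchy are collected in [EKSW, EKB]. Sturmian words have the least complexity among aperiodic words, so they are natural candidates for being atoms. To our knowledge this question has remained open, even for the Fibonacci word, as has that of deciding which Sturmian words are comparable. Properties inherited by their transducts, such as the existence of frequencies, are studied in [BGKPV].

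We answer both questions. A Sturmian word is the cutting sequence of an oriented line. Theorem 6.2 states that the word of a line $\ell$ lies above the word of a line $\ell'$ if and only if an affine map with integer coefficients sends $\ell'$ onto $\ell$, with its orientation. It follows that no Sturmian word is an atom, and that every finite poset embeds below it (Corollary 6.4).

These results come from Theorem 6.1, which concerns a larger class of words. They are obtained from a Sturmian word by letting an automaton choose, at each letter, between the conjugate morphisms $a\mapsto ab,\ b\mapsto b$ and $a\mapsto ba,\ b\mapsto b$. The same theorem provides a dense chain below every Sturmian word (Corollary 6.5). The main step is to show that a transducer induces a continuous function of bounded variation between intercepts. Veech's theorem on square-tiled surfaces then forces this function to be affine.

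In Section 7 we show that one of these words, produced by a transducer with four states, is an atom whenever the slope has bounded partial quotients. This applies to the Fibonacci word.

Sections 2 to 4 fix the notation and gather classical material. The construction is in Section 5.

## 2. Transducers

A *transducer* has finitely many states, one of them initial. For each state and each input letter it has one transition, which writes a finite, possibly empty, word. We write $x\ge y$ if some transducer maps the infinite word $x$ onto the infinite word $y$. This is a preorder, and we denote the associated equivalence by $\equiv$. Adding or deleting a finite prefix does not change the degree. We shall describe transducers as procedures using bounded memory.

By an *automaton* we always mean a finite set $Q$ on which $a$ and $b$ act, on the right, as permutations generating a transitive group. The *Parikh vector* of a word $w$ is $(|w|_a,|w|_b)$. We call $Q$ *full* if the Parikh vectors of its closed paths generate $\mathbb Z^2$. In that case, for each subgroup $L$ of finite index in $\mathbb Z^2$, the action on $Q\times\mathbb Z^2/L$ is again transitive.

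## 3. Sturmian words

Let $u,v>0$ with $u/v$ irrational, and let $I=[-v,u)$. Define a rotation $R$ of $I$ by
$$R(t)=t+u\ \text{ if } t<0,\qquad R(t)=t-v\ \text{ if } t\ge0 .$$
Let $s(t)$ be the itinerary of $t$, where we write $a$ in the first case and $b$ in the second. The *past* of $t$ is the itinerary of its backward orbit. We call $t$ *regular* if its forward orbit avoids $0$ and $-v$. Every Sturmian word has a suffix $s(t_0)$, for some $u,v$ and some regular $t_0$; see [L, Chapter 2].

Put $h(X,Y)=uX-vY$. This form is injective on $\mathbb Q^2$. If $p_n$ is the Parikh vector of the prefix of length $n$ of $s(t_0)$, then
$$t_n:=R^n(t_0)=t_0+h(p_n).$$
The word $s(t_0)$ is the cutting sequence of the line $\ell$ of equation $t_0+h=0$, oriented by the vector $(v,u)$. The line crosses successively the unit squares with top right corners $p_0,p_1,\ldots$, and $a$ records an exit through the right side. Passing to a suffix translates $\ell$ by an integer vector. The *slope* is $u/v$. Characteristic words correspond to lines through the origin.

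The only discontinuity of $R$ is $0$, that of $R^{-1}$ is $u-v=R^2(0)$, and $0$ is not periodic. This has two consequences.

* (F1) The first $n$ letters of $s(t)$ are constant on each of the $n+1$ intervals cut out by the points $R^{-k}(0)$, $0\le k<n$.
* (F2) If $\tau=R^{-k}(0)$ with $k\ge0$, then for each $n$ the points close enough to $\tau$ have the same past of length $n$.

The next lemma reduces a transducer to an automaton. The use of a word of minimal rank is classical; compare [BDPRR].

**Lemma 3.1.** *Let a transducer read $s(t_0)$. There are an interval $J=[-v_*,u_*)\subset I$, words $A,B$, and a set $P$ of states with the following properties.*

*(i) The first return map to $J$ is the rotation defined by $u_*,v_*$. The word read before the return is $A$ on $[-v_*,0)$ and $B$ on $[0,u_*)$. The continued fractions of $u/v$ and $u_*/v_*$ have a common tail.*

*(ii) The words $A,B$ generate the free group on $a,b$, and $AB=abX$, $BA=baX$ for some word $X$.*

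*(iii) The words $A,B$ act on $P$ as permutations generating a transitive group, and the state lies in $P$ at all sufficiently late visits of $t_n$ to $J$.*

*Proof.* If $u>v$, then (i) holds with $(u_*,v_*)=(u-v,v)$ and $(A,B)=(ab,b)$. If $u<v$, it holds with $(u,v-u)$ and $(a,ba)$. Iterating, we obtain intervals shrinking to $0$. Each step replaces $(A,B)$ by $(AB,B)$ or $(A,BA)$, which preserves (ii). (See [BR, Section 8.3] for a general form of this near commutation.)

Let $w_n$ be the past of length $n$ of the point $0$. The images of the set of states under the $w_n$ decrease, so they stabilize at the image $P_0$ under some $w=w_N$. Each factor of $s(t_0)$ occurs in some $w_n$, so its image has at least $|P_0|$ elements.

By (F2), we may take $J$ so small that the past of each of its points ends with $w$. Then $wA$ and $wB$ are factors ending with $w$. Hence $P_0A=P_0B=P_0$. At a visit after time $N$ the state lies in $P_0$, and we take for $P$ its orbit. ∎

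## 4. Square-tiled surfaces

Let $Q$ be an automaton. Take one unit square for each $q\in Q$, and glue the square $qa$ to its right and the square $qb$ on its top. We obtain a connected surface $S_Q$, which covers $\mathbb R^2/\mathbb Z^2$ with degree $|Q|$ and is ramified at most over the origin. The top right corner of the square $q$ has angle $2\pi$ exactly when $qab=qba$.

A *leaf* is a straight line of direction $(v,u)$ on $S_Q$. The return map of the leaves to the descending diagonals of the squares is the bijection $R_Q$ of $Q\times I$ given by
$$R_Q(q,t)=(qa,t+u)\ \text{ if } t<0,\qquad R_Q(q,t)=(qb,t-v)\ \text{ if } t\ge0.$$
A leaf runs into the top right corner of the square $q$ exactly when its orbit reaches $(q,0)$.

**Lemma 4.1.** *The finite $R_Q$-invariant measures are the multiples of Lebesgue measure. Forward and backward orbits are equidistributed, uniformly in the starting point. In particular, every infinite half-leaf is dense in $S_Q$.*

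*Proof.* The first assertion is Veech's dichotomy [V] for square-tiled surfaces [GJ]; see [FH, Section 3.1]. A weak limit of empirical measures of longer and longer orbit segments projects onto Lebesgue measure on $I$. It therefore gives no mass to the discontinuities, so it is invariant. This gives the other assertions. ∎

Lemma 4.1 applies to the automaton $P$ of Lemma 3.1, with letters $A,B$ and interval $J$. If the output of the transducer is infinite, some transition of $P$ writes a nonempty word. Hence there is $\gamma>0$ such that
$$\text{any } n \text{ consecutive steps of an orbit in } P\times J \text{ write at least } \gamma n-1 \text{ letters.}\tag{1}$$

## 5. Construction of the transducts

A subset $U$ of an automaton $Q$ is *admissible* if
$$qab=qba\quad\text{and}\quad qb\notin U\qquad\text{for all } q\in U.$$
In particular $U\ne Q$. We turn $Q$ into a transducer as follows. On reading $b$, it writes $b$. On reading $a$, it writes $ba$ if the state is in $U$, and $ab$ otherwise. We call these outputs *blocks*.

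Let $Y(q,t)$ be the output on $s(t)$ from the state $q$. This word is uniformly recurrent by Lemma 4.1. It is not ultimately periodic, since its letter frequencies are irrational. If $U$ is empty, then $Y(q,t)\equiv s(t)$.

Let $y=Y(q_0,t_0)$, with $t_0$ regular, and let $q_n$ be the state after $n$ letters of $s(t_0)$. We attach a state and a height to each position $j$ of $y$.

Define a second action on $Q$ by $q*a=qab^{-1}$ and $q*b=qb$. By admissibility, each block acts through $*$ in the same way as the letter that produced it. Let $q^*_j$ be the image of $q_0$ under the first $j$ letters of $y$, for this action.

Give the letters $a$ and $b$ the weights $u+v$ and $-v$. The *height* $r_j$ is $t_0$ plus the weight of the first $j$ letters of $y$. There are three kinds of positions.

* At the beginning of the $n$-th block, $(q_j^*,r_j)=(q_n,t_n)$.
* In the middle of a block $ab$, we have $r_j=t_n+u+v\in[u,u+v)$.
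* In the middle of a block $ba$, we have $r_j=t_n-v<-v$ and $q_j^*\in Ub$.

Thus $r_j<u+v$ for all $j$, and the blocks begin exactly where $r_j\in I$. Moreover,
$$y_j=a\quad\Longleftrightarrow\quad r_j<0\ \text{ and }\ q_j^*\notin U.\tag{2}$$

**Lemma 5.1.** *If $U\subset U'$ are admissible, then the word defined by $U$ lies above the word defined by $U'$, for the same $q_0$ and $t_0$.*

*Proof.* The transducer reads the first word and computes $q_j^*$. A letter $a$ read in a state of $U'$ cannot be the end of a block $ba$, because $Ub$ is disjoint from $U'$. So it begins a block $ab$, which the transducer replaces by $ba$. ∎

Let $D(q)$ be the set of $\tau\in I$ such that the forward orbit of $(q,\tau)$ meets $(Q\setminus U)\times\{0\}$. It is contained in $h(\mathbb Z^2)$, and it is dense by Lemma 4.1.

Let $\Sigma\subset S_Q$ be the set of top right corners of the squares not in $U$. Every other vertex has angle $2\pi$ and is the top right corner of a single square. Hence $\tau\in D(q)$ if and only if the leaf starting at $(q,\tau)$ runs into $\Sigma$.

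**Lemma 5.2.** *Let $\tau$ be interior to $I$. If $\tau\notin D(q)$, then $Y(q,\cdot)$ is continuous at $\tau$. If $\tau\in D(q)$, its two one-sided limits at $\tau$ are different.*

*Proof.* If the orbit of $\tau$ avoids $0$, we use (F1). Otherwise the left and right limits of $s$ at $\tau$ are $w\,ab\,s(u-v)$ and $w\,ba\,s(u-v)$, for some word $w$.

If $qw\notin U$, the two outputs following $w$ begin with $a$ and $b$ respectively. If $qw\in U$, then $ab$ produces $ba\cdot b$ and $ba$ produces $b\cdot ab$. These words are equal, and the same state is reached. ∎

Let $\omega(N)$ be the supremum of $|r_i-r_j|$ over all pairs of positions at which the same factor of length $N$ begins. The supremum is unchanged if we use the positions at which it ends.

**Lemma 5.3.** *There is $K$ such that $\omega(N)\le K/N$ for infinitely many $N$. In particular the nonincreasing function $\omega$ tends to $0$.*

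*Proof.* Put $g(X,Y)=X+Y$. Consecutive convergents of $u/v$ provide a constant $\kappa$ and, for infinitely many $n$, a basis of $\mathbb Z^2$ whose vectors satisfy $|g|\le n$ and $|h|\le\kappa/n$. Give $S_Q$ the length metric defined by the norm $\max(|g|/n,\ n|h|/\kappa)$. The surface is a connected union of $|Q|$ parallelograms spanned by this basis, so its diameter is less than $\rho=2|Q|+1$.

For an integer $m\ge0$, consider the open ball of radius $\rho$ defined by
$$m<g<m+2\rho n,\qquad -2\rho\kappa/n<t_0+h<0 .$$
One of its sides lies on $\ell$. Starting from the leaf of $(q_0,t_0)$, lift to $S_Q$ the segments of constant $g$ that fill this ball. If none of them met $\Sigma$, we would get a local isometry from the ball into $S_Q\setminus\Sigma$. The image of the centre would then be at distance at least $\rho$ from $\Sigma$, which is impossible.

So one of the segments meets $\Sigma$. For large $n$, this happens at a point $p_k$, which lifts to the top right corner of the square $q_k$. We have found $k$ with
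$$m<k<m+2\rho n,\qquad q_k\notin U,\qquad -2\rho\kappa/n<t_k<0.$$
In the middle of the $k$-th block, the height exceeds $u+v-2\rho\kappa/n$.

Every window of length $N=4\rho n+4$ in $y$ therefore contains a position of such a height. Since no height reaches $u+v$, two occurrences of the same factor of length $N$ have heights differing by at most $2\rho\kappa/n$. ∎

## 6. Comparison of the transducts

### 6.1 The main theorem

An *integer affine map* is an invertible affine map of $\mathbb R^2$ sending $\mathbb Z^2$ into itself. We write $\ell'\preceq\ell$ if such a map sends $\ell'$ onto $\ell$, with its orientation. Primes refer to a second set of data $u',v',Q',U',\ldots$

**Theorem 6.1.** *Let $y=Y(q_0,t_0)$ and $y'=Y'(q_0',t_0')$, where the automata $Q$ and $Q'$ are full. If $y\ge y'$, then*
$$\ell'\preceq\ell\qquad\text{and}\qquad \frac{|U|}{|Q|}\le\frac{|U'|}{|Q'|}.$$

No assumption is made on the transducer, which may erase letters and merge states, nor on the slopes and intercepts. The proof is given in Section 6.3.

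### 6.2 Consequences

**Theorem 6.2.** *Let $x,x'$ be Sturmian words, with lines $\ell,\ell'$. Then $x\ge x'$ if and only if $\ell'\preceq\ell$.*

*Proof.* The necessity is Theorem 6.1, with one-state automata and $U=U'=\emptyset$.

The converse is in the spirit of the decimations of [JP]. Let $\varphi$ be the affine map. We may assume that $t_0,t_0'$ are regular and, shortening $x'$, that all the lattice points $\varphi(p_n')$ have nonnegative abscissa. The $n$-th letter of $x'$ is determined by the side of $\ell$ on which $\varphi(p'_n)$ lies.

If the path $(p_m)$ leaves the column $X$ from the point $(X,Y_0)$, then a lattice point $(X,Y)$ satisfies $t_0+h<0$ exactly when $Y\ge Y_0$. The transducer therefore reads $x$ until the path has left the column of $\varphi(p'_n)$. It then writes the $n$-th letter of $x'$, which determines $\varphi(p_{n+1}')-\varphi(p_n')$.

The points $\varphi(p_n')$ stay at bounded distance from $\ell$ and move forward along it, with bounded steps and bounded backtracking. So it is enough to store the bounded vector $\varphi(p'_n)-p_m$ and a bounded number of the last letters read. ∎

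**Corollary 6.3.** *Two characteristic Sturmian words are comparable if and only if they are equivalent, and this holds if and only if their slopes are related by a homography with rational coefficients.*

*Proof.* Such a homography and its inverse are given by integer matrices, whose signs may be chosen to respect the orientations. ∎

For example, the characteristic words equivalent to the Fibonacci word are those whose slope lies in $\mathbb Q(\sqrt5)$.

**Corollary 6.4.** *Let $x$ be a Sturmian word. There are an integer $k\ge1$ and Sturmian words $x^{(n)}$, with $x^{(1)}\equiv x$, such that for $m,n$ prime to $k$,*
$$x^{(m)}\ge x^{(n)}\quad\Longleftrightarrow\quad m\text{ divides }n.$$
*In particular, $x$ is not an atom. Below it there are an infinite descending chain, an infinite antichain, and a copy of every finite poset.*

*Proof.* Translate $\ell$ by an integer vector so that it avoids the origin. Let $x^{(n)}$ be the cutting sequence of $\frac1n\ell$. If $m$ divides $n$, the homothety of ratio $n/m$ shows that $x^{(m)}\ge x^{(n)}$. Conversely, let $\varphi$ be an integer affine map sending $\frac1n\ell$ onto $\frac1m\ell$.

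Suppose that $\ell$ has a rational point, which is then unique. Write it as $\frac kN e$, with $e$ a primitive integer vector and $k,N$ coprime positive integers. The rational points of $\frac1n\ell$ and $\frac1m\ell$ have orders $nN$ and $mN$ modulo $\mathbb Z^2$. Since $\varphi$ sends the first to the second, $m$ divides $n$.

Suppose now that $\ell$ has no rational point, and take $k=1$. The rational affine map $\chi(p)=m\varphi(p/n)$ preserves $\ell$. If $1$ were not an eigenvalue of its linear part, its unique fixed point would be rational and would lie on $\ell$. So $1$ is an eigenvalue. Since there is also an irrational eigendirection, the linear part is the identity. Hence the linear part of $\varphi$ is the homothety of ratio $n/m$, and $m$ divides $n$. ∎

Let $Q_4=\{0,1,2,3\}$ be the automaton in which $a$ acts as the transposition $(0\ 3)$ and $b$ as the cycle $(0\ 1\ 2)$. The group generated is the symmetric group. The permutation $ab(ba)^{-1}$ is a 3-cycle fixing $1$, and $\{1\}$ is admissible. The automaton is full, since $a$ fixes $1$ and $b$ fixes $3$. We denote by $T_4$ the transducer defined by $Q_4$ and $U=\{1\}$, with initial state $0$.

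**Corollary 6.5.** *Let $x$ be a Sturmian word. There are aperiodic words $y_\theta$, indexed by the dyadic rationals of $[0,1]$, such that $y_0\equiv x$, $y_1=T_4(x)$, and $y_\theta\ge y_{\theta'}$ if and only if $\theta\le\theta'$.*

*Proof.* Add to $Q_4$ a counter modulo $2^k$, initially $0$, which counts the letters $b$ read in state $3$. The new automaton is full, since $a$ has a fixed point and $b$ has cycles of lengths $3$ and $2^k$.

For an integer $i$ with binary expansion $\sum\varepsilon_j2^j$, put $\nu(i)=\sum\varepsilon_j2^{-j-1}$. If $2^k\theta$ is an integer, the condition $\nu(i)<\theta$ depends only on $i$ modulo $2^k$, and it holds for $2^k\theta$ classes. The set
$$U_\theta=\{(1,i):\nu(i)<\theta\}$$
is admissible, and it contains a proportion $\theta/4$ of the states. The corresponding output $y_\theta$ on $x$ does not depend on $k$. We conclude by Lemma 5.1 and Theorem 6.1. ∎

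### 6.3 Proof of Theorem 6.1

We may assume that $t_0$ and $t_0'$ are regular. Let $T$ map $y$ onto $y'$. By composition we get a transducer which reads $s(t_0)$ and writes $y'$. We include in its state three items: the state in $Q$, the state of $T$, and the image of $q'_0$ under the $*$-action of the output written so far.

Apply Lemma 3.1 to this transducer, and number the late visits to $J$ by $i=0,1,\ldots$ Let $m_i$ be the time of the $i$-th visit, let $\tau_i=t_{m_i}$, let $\pi_i\in P$ be the state, and let $j_i$ be the number of letters written before it. The points $(\pi_i,\tau_i)$ form a dense orbit in $P\times J$. We may assume that each $\tau_i$ is interior to $J$.

**Lemma 6.6.** *There are real numbers $c\neq0$ and $d_\pi$, for $\pi\in P$, such that*
$$r'_{j_i}=c\,\tau_i+d_{\pi_i}\qquad\text{for all } i.$$
*Moreover, there is $M\in GL_2(\mathbb Q)$ with $h'\circ M=c\,h$, and $M$ sends $(v,u)$ to a positive multiple of $(v',u')$.*

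*Proof.* The first step is a variant of the Gottschalk–Hedlund construction [GH].

1\. Suppose that $\pi_i=\pi_{i'}$. If the two visits are followed by the same $n$ letters $A,B$, then by (1),
$$|r'_{j_i}-r'_{j_{i'}}|\le\omega'(\lceil\gamma n\rceil-1).\tag{3}$$
The same bound holds if $i,i'\ge n$ and the visits are preceded by the same $n$ letters. Indeed $A$ and $B$ permute $P$, so the earlier states also agree.

Let $\tau$ be in the closure of $J$. By (F1) and (F2), the points of $J$ close to $\tau$ have either a long common future or a long common past. By (3) and Lemma 5.3, the limit
$$G(\pi,\tau)=\lim r'_{j_i}\qquad(i\to\infty,\ \pi_i=\pi,\ \tau_i\to\tau)$$
exists. As it exists at every point, $G$ is continuous. The forward orbit of $\tau_i$ avoids $0$, so (F1) and (3) give $G(\pi_i,\tau_i)=r'_{j_i}$.

2\. We show that $G(\pi,\cdot)$ has bounded variation. Choose $N$ with $\omega'(N)\le K/N$, and put $n=\lceil (N+1)/\gamma\rceil$. By (3), the oscillation of $G(\pi,\cdot)$ on each of the $n+1$ intervals of (F1) is at most $K/N$. The sum of these oscillations is bounded independently of $N$. Since the mesh tends to $0$ and $G$ is continuous, the total variation is finite.

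3\. Along one step of the orbit, $G$ increases by the weight of the word written. This weight depends only on the state and on the letter $A$ or $B$. By continuity, the same holds at all points of $P\times J$. Hence the finite signed measure $dG$ is invariant, and so are its positive and negative parts. By Lemma 4.1, $dG=c\,d\tau$ for a single constant $c$. A nonempty word has nonzero weight, so the $r'_j$ are pairwise distinct and $c\ne0$.

4\. Weights belong to $h'(\mathbb Z^2)$. Summing the increments of $G$ along a cycle of the permutation $A$, we see that a positive integer multiple of $cu_*$ belongs to $h'(\mathbb Z^2)$. The same holds for $cv_*$. Since $u_*$ and $v_*$ span $h(\mathbb Q^2)$, the relation $h'(Mp)=c\,h(p)$ defines a matrix $M\in GL_2(\mathbb Q)$.

Let $e_i\in\mathbb Z^2$ be defined by $h'(e_i)=r'_{j_i}-t_0'$. By the first assertion, $e_i-Mp_{m_i}$ takes finitely many values. Now $p_{m_i}$ tends to infinity in the direction $(v,u)$. The vector $e_i$ is at bounded distance from $p'_n$, where $n$ is the number of the block containing position $j_i$. So it tends to infinity in the direction $(v',u')$. This gives the last assertion. ∎

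**Lemma 6.7.** *After replacing $y$ and $y'$ by suffixes that begin with a block, there are a real number $d$ with $ct_0+d=t_0'$ and an open interval $J_0$ containing $t_0$ such that, for $\tau\in J_0$,*
$$c\tau+d\in D'(q_0')\quad\Longrightarrow\quad\tau\in D(q_0).$$

*Proof.* Let $q$ and $\sigma$ be the states of $Q$ and of $T$ contained in $\pi_0$. Let $T_\sigma$ be $T$ started at $\sigma$. Let $w$ be the word, of length $0$ or $1$, leading from position $j_0$ of $y'$ to the beginning of a block. Let $q'$ be the state there.

Consider the visits with $\pi_i=\pi_0$ and $\tau_i$ in a small open interval $J_0$ around $\tau_0$. Their outputs also begin with $w$. After $w$ the state is $q'$, and by Lemma 6.6 the height is $c\tau_i+d$, for a constant $d$. This height is interior to $I'$ if $J_0$ is small enough, so a block begins there. Hence
$$T_\sigma\bigl(Y(q,\tau_i)\bigr)=w\,Y'(q',c\tau_i+d)$$
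for a set of points $\tau_i$ which is dense in $J_0$.

Let $\tau\in J_0\setminus D(q)$. By Lemma 5.2 and (1), the left-hand side has a limit as $\tau_i\to\tau$. So the two one-sided limits of $Y'(q',\cdot)$ at $c\tau+d$ agree. By Lemma 5.2 again, $c\tau+d\notin D'(q')$. It remains to take $(q,\tau_0)$ and $(q',c\tau_0+d)$ as new initial points. ∎

*Proof of Theorem 6.1.* Since $D'(q_0')$ is dense, Lemma 6.7 provides some $\tau\in h(\mathbb Z^2)$ with $c\tau+d\in h'(\mathbb Z^2)$. Hence $d=c\,h(e)$ for some $e\in\mathbb Q^2$. The rational affine map
$$\varphi(p)=M^{-1}p+e$$
sends the line $h'=-(c\tau+d)$ onto the line $h=-\tau$, for every $\tau$, and it respects orientations. In particular $\varphi(\ell')=\ell$.

Let $L=\mathbb Z^2\cap M^{-1}\mathbb Z^2$ and $\mathbb T=\mathbb R^2/L$. Pull $S_Q$ back to $\mathbb T$ by the natural map, and pull $S_{Q'}$ back by $\varphi^{-1}$. We get covers $\hat S$ and $\hat S'$ of $\mathbb T$, of degrees $|Q|$ and $|Q'|$. They are connected because the automata are full, and they are ramified only over rational points.

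For $\tau\in J_0$, the leaves starting at $(q_0,\tau)$ and at $(q_0',c\tau+d)$ both lie over the line $h=-\tau$. Choose a short segment crossing $\ell$ beyond both starting points. By regularity, we may shrink $J_0$ so that none of these leaves meets a vertex before reaching the segment. Their positions over the segment then describe a transversal arc in the fibre product of $\hat S$ and $\hat S'$. Let $W$ be the connected component containing this arc. After rescaling, $W$ is a square-tiled surface.

Fix $z\in\varphi(\mathbb Z^2)$, and consider the half-line of direction $(v,u)$ that ends at the image of $z$ in $\mathbb T$. By Lemma 4.1, each of its lifts to $W$ crosses the arc, at some parameter $\tau$. Suppose that the lift ends over $\Sigma'$. Then $c\tau+d\in D'(q_0')$, so $\tau\in D(q_0)$ by Lemma 6.7. The line $h=-\tau$ contains only one rational point, so the lift also ends over $\Sigma$.

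We now count the lifts. The surface $W$ covers each of $\hat S$ and $\hat S'$ with constant degree. So the proportion of lifts ending over $\Sigma'$ is $1-|U'|/|Q'|$, which is positive. The proportion ending over $\Sigma$ is $1-|U|/|Q|$ if $z\in\mathbb Z^2$, and $0$ otherwise. It follows that $z\in\mathbb Z^2$ and that $|U|/|Q|\le|U'|/|Q'|$. Since $z$ was arbitrary in $\varphi(\mathbb Z^2)$, the map $\varphi$ is an integer affine map. ∎

## 7. An atom below the Fibonacci word

**Theorem 7.1.** *If $x$ is a Sturmian word whose slope has bounded partial quotients, then $T_4(x)$ is an atom.*

We keep the following notation until the end of the proof. A suffix of $T_4(x)$ is $y=Y(q_0,t_0)$, with $Q=Q_4$, $U=\{1\}$ and $t_0$ regular. Let $T$ be a transducer such that $z=T(y)$ is infinite and not ultimately periodic. We have to show that $z\ge y$.

Apply Lemma 3.1 to the composed transducer, whose states are pairs formed by a state of $Q_4$ and a state of $T$. Let $f:P\to Q_4$ be the projection. For $(\pi,\tau)\in P\times J$, let $\Phi(\pi,\tau)$ be the output from that point. By Lemma 4.1, all these words have the same factors, and one of them is a suffix of $z$. Let $V$ be the set of $\pi\in P$ such that $\Phi(\pi,\cdot)$ is discontinuous at $0$.

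We make three observations.

(a) *If $f(\pi)=1$, then $\pi\notin V$.* This follows from Lemma 5.2 and (1).

(b) *The set $V$ is not empty.* Otherwise each $\Phi(\pi,\cdot)$ is continuous on the interval $J$, hence constant. Then two different suffixes of $z$ are equal, and $z$ is ultimately periodic.

(c) *There is $E$ such that no factor of the words $\Phi(\pi,\tau)$ has a period $p$ and length at least $Ep$.* By (1), a factor of length $p+1$ is written during $O(p)$ consecutive steps. By Lemma 8.1, it therefore occurs in every factor of length $Ep$, for a suitable constant $E$. If such a factor had period $p$, so would a suffix of $z$.

Say that $\pi\sim\pi'$ if, for every element $g$ of the free group on $A,B$, the states $\pi g$ and $\pi'g$ are both in $V$ or both outside $V$.

**Lemma 7.2.** *If $\pi\notin V$, then $\pi AB\sim\pi BA$.*

*Proof.* The two one-sided limits of $\Phi(\pi,\cdot)$ at $0$ are the same word $\tilde z$. After $AB$ and $BA$ respectively, they are written by two copies of the transducer. These copies start from $\pi AB$ and $\pi BA$, and both read the itinerary of $u_*-v_*$. Their pair of states runs through an automaton $P_2\subset P\times P$, namely the orbit of the initial pair.

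After $n$ steps, let $\Delta(n)$ be the number of letters of $\tilde z$ written by the first copy minus the number written by the second. By equidistribution, $\Delta(n)=o(n)$.

Suppose that at times $n$ and $n'$ the pair of states and the next $N$ letters are the same, but $\Delta(n)\ne\Delta(n')$. Put $\mu=\max(|\Delta(n)|,|\Delta(n')|)$. The two outputs produced by these $N$ letters match each other at two different offsets. So one of them has a factor of length at least $\gamma N-1-2\mu$ with a period at most $2\mu$. By (c), there is a constant $C_1$ such that
$$N<C_1\mu.\tag{4}$$

For large $n$, take $N=\lfloor n/2C\rfloor$, where $C$ is the constant of Lemma 8.1 for $P_2$. The same pair of states and the same $N$ letters occur at some time $n'\le n/2$. Since $\Delta(n)=o(n)$, inequality (4) fails, so $\Delta(n)=\Delta(n')$. It follows that $\Delta$ is bounded.

Now fix $(\pi_1,\pi_2)\in P_2$. Consider the late times at which the pair of states is $(\pi_1,\pi_2)$ and the point $\tau$ is very close to $0$. By Lemma 4.1, these points accumulate at $0$ from both sides. By (F2), these times are preceded by the same $N$ letters and pairs of states, where $N$ is as large as we wish. By (4), they all have the same value of $\Delta$, say $\Delta\ge0$. Thus
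$$\Phi(\pi_2,\tau)=w\,\Phi(\pi_1,\tau),$$
where $w$ consists of the last $\Delta$ letters written by the first copy. This word is the same at all these times, since it is determined by the common past. Hence $\pi_1\in V$ if and only if $\pi_2\in V$. ∎

**Lemma 7.3.** *The set $V$ consists of all $\pi\in P$ with $f(\pi)\neq1$.*

*Proof.* The free group permutes the classes of $\sim$ transitively, and it acts on $Q_4$ as the symmetric group. So the images under $f$ of the classes are all the subsets of $Q_4$ of some cardinality $k$.

Each class is contained in $V$ or disjoint from $V$. In the first case its image does not contain $1$, by (a). In the second case, Lemmas 7.2 and 3.1(ii) show that its image is invariant under the 3-cycle $ab(ba)^{-1}$.

By (b), we have $k\le3$. If $k$ is $2$ or $3$, a subset of cardinality $k$ containing $1$ falls under neither case. Hence $k=1$, and every class outside $V$ has image $\{1\}$. ∎

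*Proof of Theorem 7.1.* For a position $j$ of $y$, let $\sigma_j$ be the state of $T$, and let $z^{(j)}$ be the part of $z$ not yet written. We claim that, for some $N$ and all $j\ge N$, the letter $y_j$ is determined by the following data: $q_j^*$, $\sigma_j$, the $N$ letters of $y$ preceding position $j$, and the first $N$ letters of $z^{(j)}$.

If not, then for every $N$ there are positions $j,j'\ge N$ with the same data and with $y_j=a$, $y_{j'}=b$. By (2), their common state in $Q_4$ is not $1$, and $r_j<0\le r_{j'}$. By Lemma 5.3, both heights tend to $0$ as $N$ grows. So both positions are beginnings of blocks and visits to $J$, with a common state $\pi\in P$.

Passing to a subsequence, we may assume that $\pi$ is fixed. The words $\Phi(\pi,r_j)$ and $\Phi(\pi,r_{j'})$ have a common prefix of length $N$. Hence $\pi\notin V$, which contradicts Lemma 7.3. This proves the claim.

A transducer reading $z$ can keep these data in its memory. It finds the next letter of $y$, simulates $T$ on it, and discards the letters of $z$ that $T$ writes. By (1), it writes only a bounded number of letters between two readings. Thus $z\ge y$. ∎

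By Theorem 6.1, slopes that are not related by a rational homography give different atoms. Hence there are continuum many atoms among the uniformly recurrent words $T_4(x)$. The bound on the partial quotients was used only through Lemma 8.1. We do not know whether Theorem 7.1 holds without it.

## 8. Appendix: linear recurrence

The following lemma is a case of the known estimates for the recurrence of automaton images; see [MPS]. We include a proof.

**Lemma 8.1.** *Suppose that $u/v$ has bounded partial quotients, and let $Q$ be an automaton reading $s(t)$. There is $C$ such that, for every state $q$ and every nonempty factor $w$, any $C|w|$ consecutive times contain one at which the state is $q$ and the next letters are $w$.*

*Proof.* We may replace $Q$ by the group $\Gamma$ generated by the two permutations, acting on itself. The word $s(t)$ is linearly recurrent [D]: there is $K$ such that each factor of length $n$ occurs in each factor of length $Kn$.

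For a factor $F$, count the distinct states at which the occurrences of $w$ inside $F$ begin. This number does not depend on the state at the beginning of $F$. Let $m(n)$ be its minimum over the factors of length $n\ge|w|$.

Suppose that $m(n)<|\Gamma|$. Then some factor of length $n+1$ has a count larger than $m(n)$. Otherwise consecutive windows of length $n$ would all give the same set of $m(n)$ states, contradicting Lemma 4.1. Hence $m(K(n+1))>m(n)$. Starting from $n=|w|$ and iterating at most $|\Gamma|$ times, we obtain the lemma with $C=(2K)^{|\Gamma|}$. ∎

## References

[BDPRR] J. Berstel, C. De Felice, D. Perrin, C. Reutenauer and G. Rindone, Bifix codes and Sturmian words, *J. Algebra* 369 (2012).

[BGKPV] V. Berthé, H. Goulet-Ouellet, T. Karimov, D. Perrin and M. Vahanwala, Preservation theorems for transducer outputs, arXiv:2606.30013 (2026).

[BR] Y. Bugeaud and C. Reutenauer, On the conjugates of Christoffel words, *Discrete Math. Theor. Comput. Sci.* 27:3 (2025), #20.

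[D] F. Durand, Linearly recurrent subshifts have a finite number of non-periodic subshift factors, *Ergodic Theory Dynam. Systems* 20 (2000).

[EGHZ] J. Endrullis, C. Grabmayer, D. Hendriks and H. Zantema, The degree of squares is an atom, *WORDS 2015*; extended version arXiv:1506.00884.

[EHK] J. Endrullis, D. Hendriks and J. W. Klop, Degrees of streams, *Integers* 11B (2011), #A6.

[EKB] J. Endrullis, J. W. Klop and R. Bakhshi, Transducer degrees: atoms, infima and suprema, *Acta Inform.* 57 (2020), 727–758.

[EKKS] J. Endrullis, J. Karhumäki, J. W. Klop and A. Saarela, Degrees of infinite words, polynomials and atoms, *Internat. J. Found. Comput. Sci.* 29 (2018), 825–843.

[EKSW] J. Endrullis, J. W. Klop, A. Saarela and M. Whiteland, Degrees of transducibility, *WORDS 2015*, Lecture Notes in Comput. Sci. 9304.

[FH] S. Ferenczi and P. Hubert, Rigidity of square-tiled interval exchange transformations, arXiv:1702.05989.

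[GH] W. H. Gottschalk and G. A. Hedlund, *Topological Dynamics*, Amer. Math. Soc., 1955.

[GJ] E. Gutkin and C. Judge, Affine mappings of translation surfaces: geometry and arithmetic, *Duke Math. J.* 103 (2000).

[JP] J. Justin and G. Pirillo, Decimations and Sturmian words, *RAIRO Inform. Théor. Appl.* 31 (1997).

[L] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

[MPS] An. A. Muchnik, Yu. L. Pritykin and A. L. Semenov, Sequences close to periodic, *Russian Math. Surveys* 64 (2009).

[V] W. A. Veech, Teichmüller curves in moduli space, Eisenstein series and an application to triangular billiards, *Invent. Math.* 97 (1989).
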